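\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ipart}{Im}
\DeclareMathOperator{\rpart}{Re}
\newcommand{\dett}{\operatorname{det}_2}
\newcommand{\pv}{\operatorname{p.v.}\!}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\jb}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{A singularly perturbed Gaussian ensemble and Painlev\'e III: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brightmore, Mezzadri and Mo proved that the partition function of the
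unitary ensemble with weight
\[
 \exp\left(-\frac{z^2}{2x^2}+\frac{t}{x}-\frac{x^2}{2}\right)
\]
is governed by the Painlev\'e III equation when $N\to\infty$ and
$(\sqrt N t,Nz^2)\to(u_1,u_2)$. We give a short, self-contained proof
of their theorem that uses no steepest descent analysis. The limit is a
regularised Fredholm determinant of the sine kernel, and the Painlev\'e
transcendent is the reciprocal of an explicit positive integral. The
relative error $O(N^{-1/2})$ of the original statement is improved to
$O(N^{-1})$.
\end{abstract}

\noindent\hspace{1cm}2020 MSC: 15B52, 34M55.
\tableofcontents

\section{Introduction}
\subsection{Background}

This article concerns the integral
\begin{equation}\label{eq:EN}
 E_N(z,t):=\frac1{N!}\int_{\R^N}\prod_{j=1}^N
 \exp\left(-\frac{z^2}{2x_j^2}+\frac{t}{x_j}-\frac{x_j^2}{2}\right)
 \prod_{j<k}(x_k-x_j)^2\,d^Nx,
\end{equation}
which at $z=t=0$ normalises the Gaussian Unitary Ensemble. Berry and
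Shukla~\cite{BS} met it in a problem on the zeros of the Riemann zeta
function. Mezzadri and Mo~\cite{MM} found its asymptotics when the
double pole is strong enough to open a gap in the spectrum. Brightmore,
Mezzadri and Mo~\cite{BMM} treated the critical regime
$z,t=O(N^{-1/2})$, and their main theorem expresses the limit through a
solution of the Painlev\'e III (PIII) equation.

The proof in~\cite{BMM} starts from a Deift--Zhou analysis of the
polynomials orthogonal with respect to the singular weight. The local
parametrix at the origin is shown to exist by a vanishing lemma, and its
deformations are put in Hamiltonian form by loop algebra methods. The
initial conditions require a second asymptotic analysis, carried to
fourth order. Finally, PIII is obtained as a scaling limit of a theorem
of Chen and Its~\cite{CI} on a perturbed Laguerre weight.

The later treatments known to us concern $t=0$ or the Laguerre analogue
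of that case. Xu, Dai and Zhao~\cite{XDZ} and Atkin, Claeys and
Mezzadri~\cite{ACM} use steepest descent; the latter allow poles of
higher order and obtain an error $O(N^{-1})$. Min, Lyu and
Chen~\cite{MLC} derive equations at finite $N$ from ladder operators and
scale them, assuming that the limit exists. Assiotis, Bedert, Gunes and
Soor~\cite{ABGS} use a rigorous limiting argument to connect PIII with
the sum of the inverse points of the Bessel process. Here we prove the
whole two-parameter theorem, and we use none of these results.

\subsection{The Fredholm Determinant and the Isomonodromic Deformations}

For $u=(u_1,u_2)$ put
\[
 V(x):=\frac{u_2}{2x^2}-\frac{u_1}{x},\qquad w:=e^{-V},\qquad \phi:=1-w,
\]
and
\begin{equation}\label{eq:GN}
 G_N(u):=\frac1{N!}\int_{\R^N}\prod_{j=1}^N w(Ny_j)e^{-Ny_j^2/2}
 \prod_{j<k}(y_k-y_j)^2\,d^Ny .
\end{equation}
Then $E_N(z,t)=N^{N^2/2}G_N(u_N)$ with $u_N:=(\sqrt Nt,Nz^2)$. As
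in~\cite{BMM}, we assume that $u_N=u+O(N^{-1})$ with $u_2>0$.

Let $K$ be the orthogonal projection in $L^2(\R)$ with kernel
$K(x,y)=\sin(x-y)/\pi(x-y)$. We shall show that $G_N(u)/G_N(0,0)$
converges to
\begin{equation}\label{eq:tau}
 \tau(u):=\exp\left(-\frac1\pi\pv\int\phi(x)\,dx\right)\dett(I-K\phi).
\end{equation}
Here $\dett$ is the Hilbert--Carleman determinant, functions act by
multiplication, and $\pv\int$ means $\lim_{L\to\infty}\int_{-L}^L$. The
regularisation is needed because $\phi$ decays only like $u_1/x$.

Three observations make the proof short.
\begin{enumerate}
\item On the real line $w$ is smooth and bounded. The limit $N\to\infty$
 therefore involves only the unperturbed Hermite kernel, which we
 estimate from its differential equation (Sec.~\ref{se:hankel}).
\item Since $w>0$ away from the origin, $I-K\phi$ is invertible
 (Sec.~\ref{se:det}). Its inverse gives a formula for the local
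 parametrix, from which the Hamiltonian system follows by comparing
 coefficients (Sec.~\ref{se:local}).
\item At $u_1=0$ parity reduces this system to two equations for two
 positive integrals. Their initial values follow from dominated
 convergence (Sec.~\ref{se:init}), and the reciprocal of each solves
 PIII (Sec.~\ref{se:red}).
\end{enumerate}

The individual tools are known. The form of the resolvent and its link
with a Riemann--Hilbert problem (RHP) are due to Its, Izergin, Korepin
and Slavnov~\cite{IIKS}; see also~\cite{TW}. Claeys and
Tarricone~\cite{CT} apply them to the sine kernel deformed by a Schwartz
function, and the Lax equations are derived as in~\cite{JMU}. Claeys and
Silva~\cite{CS} deduce limits of deformed ensembles from the undeformed
kernel. Regularised multiplicative functionals, and weighted
Hilbert--Schmidt convergence of the Hermite kernel, appear in the work
of Bufetov~\cite{Bu1,Bu2}. We prove the versions we need. The model RHP,
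the canonical coordinates and the Hamiltonians are those of~\cite{BMM},
since they are part of the statement.

\section{Statement of Results}\label{se:results}

Let $\sigma_3=\operatorname{diag}(1,-1)$ and
\[
 X_0(\zeta):=e^{i\zeta\sigma_3}C_\pm\quad\text{for }\pm\ipart\zeta>0,\qquad
 C_+:=\begin{pmatrix}1&1\\-1&0\end{pmatrix},\quad
 C_-:=\begin{pmatrix}1&0\\-1&1\end{pmatrix}.
\]
The local parametrix is defined by the RHP
\begin{equation}\label{eq:RHP}
\begin{aligned}
 1.\quad&\Psi\text{ is analytic in }\C\setminus\R,\text{ with continuous
   boundary values on }\R\setminus\{0\},\\
 2.\quad&\Psi_+=\Psi_-\begin{pmatrix}1&1\\0&1\end{pmatrix}
   \text{ on }\R\setminus\{0\},\\
 3.\quad&\Psi(\zeta)=\bigl(I+O(\zeta^{-1})\bigr)X_0(\zeta),\quad\zeta\to\infty,\\
 4.\quad&\Psi(\zeta)e^{V(\zeta)\sigma_3/2}=O(1),\quad\zeta\to0 .
\end{aligned}
\end{equation}
To recover the form used in~\cite[Sec.~4.3]{BMM}, replace $\Psi$ by
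$\Psi C_\pm^{-1}$ outside a disc centred at the origin. This removes the
jump outside the disc and creates the jumps $C_+$ and $C_-^{-1}$ on the
upper and lower semicircles, oriented from right to left. The monodromy
data are thus the same.

We shall see that
\begin{equation}\label{eq:A}
 A(\zeta):=\Psi'\Psi^{-1}=i\sigma_3+\sum_{j=1}^3\frac{A_j}{\zeta^j},\qquad
 A_j=\begin{pmatrix}a_j&b_j\\c_j&-a_j\end{pmatrix},\qquad a_1=0 .
\end{equation}
The canonical coordinates are
\begin{equation}\label{eq:PQ}
 Q_1:=-\frac{b_2}{b_3},\qquad Q_2:=-\frac{b_1}{b_3},\qquad
 P_1:=a_2+a_3Q_1,\qquad P_2:=a_3 .
\end{equation}
With $S:=(u_2Q_1-u_1)/2$, define $H_1,H_2,h_1,h_2$ by
\begin{equation}\label{eq:ham}
\begin{aligned}
 u_2H_1&=2iP_2+Q_1(P_1^2-S^2)+Q_2(2P_1P_2-u_2S),\\
 u_1H_1+2u_2H_2&=-2i(P_1-P_2Q_1)+Q_2(S^2-P_1^2)
   +Q_2^2\bigl(\tfrac14u_2^2-P_2^2\bigr),\\
 u_2h_1&=P_1,\qquad u_1h_1+2u_2h_2=-P_1Q_1-2P_2Q_2 .
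\end{aligned}
\end{equation}
Multiplied out, these are the Hamiltonians of~\cite[Theorem~2.1]{BMM}.
We write $\p_j=\p/\p u_j$.

\begin{theorem}\label{thm:1}
For $u\in\R\times(0,\infty)$ the RHP~\eqref{eq:RHP} has a unique
solution. It satisfies~\eqref{eq:A} with $b_3\ne0$, and the
coordinates~\eqref{eq:PQ} solve
\begin{equation}\label{eq:hameq}
 \p_jP_k=-\frac{\p(H_j+h_j)}{\p Q_k},\qquad
 \p_jQ_k=\frac{\p(H_j+h_j)}{\p P_k},\qquad j,k=1,2.
\end{equation}
The function $F:=\log\tau$ is real analytic and $\p_jF=-H_j$. Uniformly
for $u$ in compact subsets of $\R\times(0,\infty)$,
\begin{equation}\label{eq:add}
 \log\frac{G_N(u_N)}{G_N(0,0)}=F(u)+O(N^{-1}),\qquad
 (\p_j\log G_N)(u_N)=-H_j+O(N^{-1}).
\end{equation}
\end{theorem}

On the axis $u_1=0$ we use the variable $r:=\sqrt{u_2}$ and the reduced
system
\begin{equation}\label{eq:reduced}
 \frac{dP_1}{dr}=-\frac{\p(H+h)}{\p Q_1},\qquad
 \frac{dQ_1}{dr}=\frac{\p(H+h)}{\p P_1},
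\end{equation}
where
\[
 H:=-\frac{(r^4Q_1^2-4P_1^2)^2}{16r^5}-\frac{2iP_1}{r},\qquad
 h:=-\frac{P_1Q_1}{r}.
\]
We can now state the main theorem, which is~\cite[Theorem~2.2]{BMM} with
a smaller error term.

\begin{theorem}\label{thm:2}
Let $\epsilon=(-1)^N$. The PIII equation
\begin{equation}\label{eq:PIII}
 v''=\frac{(v')^2}{v}-\frac{v'}{r}+\epsilon\frac{v^2}{r}-\frac2r+v^3
\end{equation}
has a positive solution on $(0,\infty)$ with the following properties.
As $r\to0$,
\begin{equation}\label{eq:init}
 v(r)=\begin{cases}
 \sqrt{\dfrac\pi2}+\dfrac{\pi-4}{2}\,r
   +\dfrac{\pi^2-4\pi+4}{2^{3/2}\sqrt\pi}\,r^2+O(r^3),&N\text{ even},\\[2.5ex]
 \dfrac1r+\sqrt{\dfrac2\pi}-\dfrac{2\pi-6}{3\pi}\,r+O(r^2),&N\text{ odd}.
 \end{cases}
\end{equation}
The trajectory
\begin{equation}\label{eq:traj}
 P_1=\frac{ir}{2v}+\frac{ir^2v^2}{4}-\epsilon\frac{ir^2v'}{4},\qquad
 Q_1=\frac{i\epsilon}{rv}-\epsilon\frac{iv^2}{2}+\frac{iv'}{2}
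\end{equation}
solves~\eqref{eq:reduced} and coincides with~\eqref{eq:PQ} at $u=(0,r^2)$.
In particular $1/v=-ir(P_1/r^2+\epsilon Q_1/2)$ is specified uniquely by
the monodromy data in~\eqref{eq:RHP}.

Moreover, for every compact interval $E_2\subset(0,\infty)$ there is an
interval $E_1=[0,u_*]$, $u_*>0$, such that, uniformly on $E_1\times E_2$,
\begin{equation}\label{eq:rel}
 \log\frac{G_N(u_N)}{G_N(0,0)}=F(u_1,u_2)\bigl(1+O(N^{-1})\bigr)
\end{equation}
and
\begin{equation}\label{eq:F}
 F(u_1,u_2)=-\int_0^{\sqrt{u_2}}H(r)\,dr
 -\sum_{j=1}^\infty\frac{\p^{2j-1}H_1}{\p u_1^{2j-1}}\bigg|_{u_1=0}
 \frac{u_1^{2j}}{(2j)!},
\end{equation}
with $H$ evaluated along~\eqref{eq:traj}.
\end{theorem}

\begin{remark}
The derivatives of $H_1$ in~\eqref{eq:F} are taken along the
flow~\eqref{eq:hameq}, so they are polynomials in the coordinates and in
$u_1,u_2^{\pm1}$. By~\eqref{eq:traj} and~\eqref{eq:Q2} below, each
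coefficient of the series is therefore a rational function of $r$, $v$
and $v'$.
\end{remark}

\begin{remark}
The first equation in~\eqref{eq:reduced} reads
$P_1'=Q_1(r^4Q_1^2-4P_1^2)/(4r)+P_1/r$. In the arXiv text of~\cite{BMM}
the Hamiltonian form is the same as ours, but this denominator is
misprinted as $4r^5$.
\end{remark}

\section{The Limiting Determinant}\label{se:det}

We write $\|\cdot\|_2$ for both the $L^2$ norm and the Hilbert--Schmidt
norm, and $\jb x:=(1+x^2)^{1/2}$. We use the following standard
facts~\cite[Chap.~9]{Si}. If $T$ is Hilbert--Schmidt with eigenvalues
$\lambda_n$, then $\dett(I-T)=\prod(1-\lambda_n)e^{\lambda_n}$. It is
analytic in $T$, vanishes only when $I-T$ is not invertible, and equals
$e^{\tr T}\det(I-T)$ when $T$ has finite rank. If $B$ is also
Hilbert--Schmidt, then
\[
 \dett\bigl((I-T)(I-B)\bigr)=\dett(I-T)\dett(I-B)e^{-\tr TB},
\]
and $|\log\dett(I-B)|\le\|B\|_2^2$ for $\|B\|_2\le\frac12$. The choice
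$B=(I-T)^{-1}\Delta$ gives
\begin{equation}\label{eq:expand}
 \log\frac{\dett(I-T-\Delta)}{\dett(I-T)}
 =-\tr\bigl(T(I-T)^{-1}\Delta\bigr)+O(\|\Delta\|_2^2),\qquad\|\Delta\|_2\to0,
\end{equation}
uniformly as long as $\|(I-T)^{-1}\|$ stays bounded.

It is convenient to allow complex $u$ with $\rpart u_2>0$. Then $w$ is
smooth on $\R$, vanishes to infinite order at the origin, and
\begin{equation}\label{eq:phi}
 |\phi^{(n)}(x)|\le C_n\jb x^{-1},\qquad
 |\phi(x)+\phi(-x)|\le C\jb x^{-2}.
\end{equation}
Since $\|K\phi\|_2^2=\|\phi\|_2^2/\pi$, the function $\tau$ is well
defined and analytic. Let $\mathcal U$ be the open set where $\tau\ne0$.
In Secs.~\ref{se:det}--\ref{se:hankel} all bounds are locally uniform in
$u\in\mathcal U$.

\begin{lemma}\label{le:pos}
If $u\in\R\times(0,\infty)$, then $0<\dett(I-K\phi)\le1$. In particular
$u\in\mathcal U$ and $\tau(u)>0$.
\end{lemma}
\begin{proof}
If $K\phi g=\lambda g$ with $\lambda\neq0$ and $g\ne0$, then $Kg=g$, so
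$(1-\lambda)\|g\|_2^2=\int w|g|^2>0$. Hence $\lambda$ is real and less
than $1$, and $0<(1-\lambda)e^\lambda\le1$.
\end{proof}

For $u\in\mathcal U$ define the resolvent
\[
 R:=(I-K\phi)^{-1}K=K(I-K\phi K)^{-1}K,\qquad\text{so that}\quad
 R=K+K\phi R=K+R\phi K .
\]
The second expression shows that $R$ has a bounded, continuous and
symmetric kernel, with $R(\cdot,y)\in L^2$. Put $e_1(x)=e^{ix}$,
$e_2(x)=e^{-ix}$ and
\begin{equation}\label{eq:f}
 f_j:=e_j+R(\phi e_j),\qquad\text{so that}\quad f_j=e_j+K(\phi f_j).
\end{equation}
A function $g$ in the range of $K$ has Fourier transform supported in
$[-1,1]$, so it is entire and $\sup_\R|g^{(n)}|\le\|g\|_2$ for all $n$.
Thus $f_1$ and $f_2$ are entire, and all their derivatives are bounded
on $\R$. For real $u$ we have $f_2=\overline{f_1}$ on $\R$.

\begin{lemma}\label{le:R}
For $u\in\mathcal U$,
\begin{gather}
 R(x,y)=\frac{f_1(x)f_2(y)-f_2(x)f_1(y)}{2\pi i(x-y)},\qquad
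 |R(x,y)|\le\frac{C}{\jb{x-y}},\label{eq:CD}\\
 \p_j\log\tau=\pv\int R(x,x)\,\p_jw(x)\,dx .\label{eq:jacobi}
\end{gather}
\end{lemma}
\begin{proof}
Fix $y$ and let $g(x)=(x-y)R(x,y)$. By~\eqref{eq:phi}, $\phi g\in L^2$.
Multiply the kernel identity $R=K+K\phi R$ by $x-y=(x-s)+(s-y)$, where
$s$ is the variable of integration. By~\eqref{eq:f} and the symmetry of
$R$,
\begin{align*}
 g(x)-K(\phi g)(x)&=\frac{\sin(x-y)}{\pi}
   +\int\frac{\sin(x-s)}{\pi}\phi(s)R(s,y)\,ds\\
 &=\frac{e_1(x)f_2(y)-e_2(x)f_1(y)}{2\pi i}.
\end{align*}
The function $\bigl(f_1(x)f_2(y)-f_2(x)f_1(y)\bigr)/2\pi i$ solves the
same equation. The difference $d$ of the two solutions satisfies
$d=K(\phi d)\in L^2$, so $d=0$. This proves the formula in~\eqref{eq:CD},
and the bound follows because $R$, $f_1$ and $f_2$ are bounded.

Next, \eqref{eq:expand} with $T=K\phi$ gives
\[
 \p_j\log\dett(I-K\phi)=-\tr(R\phi K\,\p_j\phi)
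 =-\int\Bigl(R(x,x)-\frac1\pi\Bigr)\p_j\phi(x)\,dx .
\]
Adding the derivative of the exponent in~\eqref{eq:tau}
yields~\eqref{eq:jacobi}.
\end{proof}

\section{The Local Parametrix}\label{se:local}
\subsection{An Explicit Solution}

Let $u\in\mathcal U$. In both half-planes $\det X_0=1$, the first column
of $X_0$ is $(e_1,-e_2)^T$, and the second row of $X_0^{-1}$ is
$(e_2,e_1)$. Moreover $X_0$ has the jump in~\eqref{eq:RHP}, and
$U_0:=X_0\sigma_3X_0^{-1}$ is bounded, because
\begin{equation}\label{eq:U0}
 U_0=\begin{pmatrix}-1&-2e^{2i\zeta}\\0&1\end{pmatrix}\quad(\ipart\zeta>0),\qquad
 U_0=\begin{pmatrix}1&0\\-2e^{-2i\zeta}&-1\end{pmatrix}\quad(\ipart\zeta<0).
\end{equation}
With $\mathbf f:=(f_1,-f_2)^T$, define
\begin{equation}\label{eq:M}
 M(\zeta):=I+\frac1{2\pi i}\int
 \frac{\phi(y)\,\mathbf f(y)\,\bigl(e_2(y),e_1(y)\bigr)}{\zeta-y}\,dy,\qquad
 X:=MX_0 .
\end{equation}

\begin{proposition}\label{pr:RHP}
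The unique solution of~\eqref{eq:RHP} is $\Psi=Xe^{-V\sigma_3/2}$.
\end{proposition}
\begin{proof}
The numerator in~\eqref{eq:M} lies in $L^2$ with all its derivatives, so
its Fourier transform is integrable against every polynomial. In each
half-plane $M-I$ is, up to a constant factor, the Fourier integral of
this transform over a half-line. Hence $M$ is smooth up to $\R$ from
either side. By the Riemann--Lebesgue lemma, $M\to I$ and $M'\to0$
uniformly as $\zeta\to\infty$.

Since $e_2(y)e_1(\zeta)-e_1(y)e_2(\zeta)=2i\sin(\zeta-y)$,
Eq.~\eqref{eq:f} says that the first column of $X$ is $\mathbf f$. The
Plemelj formula $M_+=M_--\phi\,\mathbf f\,(e_2,e_1)$ then gives
\begin{equation}\label{eq:Xjump}
 X_+=X_-\begin{pmatrix}1&1\\0&1\end{pmatrix}-\phi\,\mathbf f\,(0,1)
 =X_-\begin{pmatrix}1&w\\0&1\end{pmatrix}.
\end{equation}
This proves conditions 1, 2 and 4. It also shows that $\det X=\det M$ is
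entire, hence equal to $1$. The matrix
\[
 \Phi:=\Psi X_0^{-1}=M\exp(-VU_0/2)
\]
is analytic in $\C\setminus\{0\}$ and tends to $I$ at infinity. So it is
analytic at infinity, which gives condition 3. If $\tilde\Psi$ is another
solution, then $\tilde\Psi\Psi^{-1}$ is entire and tends to $I$, so
$\tilde\Psi=\Psi$.
\end{proof}

The behaviour at the origin is described by
\[
 U:=X\sigma_3X^{-1},\qquad
 \theta:=(X^{-1}X')_{11}=\tfrac12\tr(X'X^{-1}U).
\]
By~\eqref{eq:Xjump}, $X_+$ and $X_-$ have the same Taylor coefficients
at $0$, so $U^{(n)}(0)$ and $\theta^{(n)}(0)$ are unambiguous.

\begin{lemma}\label{le:origin}
We have $\theta(0)=-\p_1\log\tau$, $\theta'(0)=2\p_2\log\tau$ and
\begin{equation}\label{eq:U}
 U^{(n)}(0)=\frac i\pi\pv\int
 \begin{pmatrix}f_1f_2&f_1^2\\-f_2^2&-f_1f_2\end{pmatrix}
 \frac{w(x)}{x^{n+1}}\,dx,\qquad n=0,1.
\end{equation}
\end{lemma}
\begin{proof}
As $\zeta\to\infty$ we have $U=U_0+o(1)$ and $X'X^{-1}=i\sigma_3+o(1)$.
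Hence $\theta=\mp i+o(1)$ for $\pm\ipart\zeta>0$. By~\eqref{eq:U0}, both
$g=U$ and $g=\theta$ are bounded, and their means over the circle
$|\zeta|=L$ tend to zero as $L\to\infty$. Apply Cauchy's formula in the
two halves of the disc $|\zeta|<L$, let $\zeta\to0$ along the imaginary
axis, and then let $L\to\infty$. The result is
\[
 g^{(n)}(0)=\frac1{2\pi i}\pv\int\frac{g_+(x)-g_-(x)}{x^{n+1}}\,dx,\qquad n=0,1.
\]
By~\eqref{eq:Xjump} and~\eqref{eq:CD} the jumps are
\[
 U_+-U_-=-2w\,\mathbf f\,(f_2,f_1),\qquad
 \theta_+-\theta_-=-w(f_1'f_2-f_2'f_1)=-2\pi i\,wR(x,x).
\]
This gives~\eqref{eq:U}. The formulae for $\theta$ follow
from~\eqref{eq:jacobi}, as $\p_1w=w/x$ and $\p_2w=-w/(2x^2)$.
\end{proof}

\subsection{Lax Equations}

We can write $A=\Psi'\Psi^{-1}$ in two ways:
\begin{equation}\label{eq:twoways}
 A=\Phi'\Phi^{-1}+i\Phi\sigma_3\Phi^{-1}=X'X^{-1}-\tfrac12V'U .
\end{equation}
The first shows that $A$ is analytic for $\zeta\ne0$. It also gives
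$A=i\sigma_3+i[\Phi_1,\sigma_3]/\zeta+O(\zeta^{-2})$ at infinity, where
$\Phi=I+\Phi_1/\zeta+\dotsb$. The second shows that $A=O(\zeta^{-3})$ at
the origin. As $\det\Psi=1$, this proves~\eqref{eq:A}, with
\begin{equation}\label{eq:A23}
 A_3=\tfrac12u_2U(0),\qquad A_2=\tfrac12u_2U'(0)-\tfrac12u_1U(0).
\end{equation}
For real $u$, Eq.~\eqref{eq:U} gives $a_3\in i\R$ and
$c_3=\overline{b_3}$. Since $\det U=-1$,
\begin{equation}\label{eq:b3}
 |b_3|^2=\tfrac14u_2^2+|a_3|^2>0 .
\end{equation}

Instead of $\p_1$ and $\p_2$ we use the vector fields
\[
 \D:=u_2\p_1,\qquad \E:=u_1\p_1+2u_2\p_2,
\]
for which $\D V=-u_2/\zeta$ and $\E V=-\zeta V'$. The matrix $M$ is
analytic in $u$ and bounded, so its $u$-derivatives are bounded too. Thus
\[
 (\D\Psi)\Psi^{-1}=(\D\Phi)\Phi^{-1}=(\D M)M^{-1}-\tfrac12(\D V)U
\]
is analytic for $\zeta\neq0$ and vanishes at infinity, and its principal
part at the origin is that of the last term. The same holds for $\E$.
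Therefore
\[
 (\D\Psi)\Psi^{-1}=\frac{A_3}{\zeta},\qquad
 (\E\Psi)\Psi^{-1}=-\frac{A_2}{\zeta}-\frac{A_3}{\zeta^2}
 =i\zeta\sigma_3+A_1-\zeta A .
\]
Cross-differentiating with $\Psi'=A\Psi$, we obtain
\begin{equation}\label{eq:lax}
\begin{aligned}
 \D A_3&=[A_3,A_2],&\qquad \E A_3&=2A_3+[A_1,A_3],\\
 \D A_2&=[A_3,A_1]-A_3,& \E A_2&=A_2+[A_1,A_2]+i[\sigma_3,A_3],\\
 \D A_1&=i[A_3,\sigma_3],& \E A_1&=i[\sigma_3,A_2].
\end{aligned}
\end{equation}

\subsection{Hamilton Equations}

\begin{proposition}\label{pr:ham}
On $\R\times(0,\infty)$ we have $\p_jF=-H_j$, and
Eqs.~\eqref{eq:hameq} hold.
\end{proposition}
\begin{proof}
We compute $-\zeta^6\det A$ twice. By~\eqref{eq:twoways}, $A$ is
conjugate to $X^{-1}X'-\frac12V'\sigma_3$, so
$-\det A=\frac14(V')^2-V'\theta+O(1)$ as $\zeta\to0$.
Lemma~\ref{le:origin} turns this into
\[
 -\zeta^6\det A=\tfrac14(u_2-u_1\zeta)^2-(\D F)\zeta^3+(\E F)\zeta^4+O(\zeta^5).
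\]
On the other hand, with $\gamma_k:=b_3c_{3-k}$ and $a_2=P_1-P_2Q_1$,
Eq.~\eqref{eq:A} gives
\[
 -\zeta^6\det A=(P_2+a_2\zeta+i\zeta^3)^2
 +(1-Q_1\zeta-Q_2\zeta^2)(\gamma_0+\gamma_1\zeta+\gamma_2\zeta^2).
\]
The coefficients of $1$, $\zeta$ and $\zeta^2$ yield
\begin{equation}\label{eq:gamma}
 \gamma_0=\tfrac14u_2^2-P_2^2,\quad
 \gamma_1=u_2S-2P_1P_2-Q_1\gamma_0,\quad
 \gamma_2=S^2-P_1^2+Q_2\gamma_0 .
\end{equation}
Those of $\zeta^3$ and $\zeta^4$ then yield
\begin{align*}
 -\D F&=2iP_2-Q_1\gamma_2-Q_2\gamma_1=u_2H_1,\\
 -\E F&=-2ia_2+Q_2\gamma_2=u_1H_1+2u_2H_2,
\end{align*}
which is the first assertion.

The first rows of Eqs.~\eqref{eq:lax} read
\begin{align*}
 \D a_3&=\gamma_1+Q_1\gamma_0,&\E a_3&=2P_2-Q_2\gamma_0-\gamma_2,\\
 \D a_2&=\gamma_2+Q_2\gamma_0-P_2,&\E a_2&=a_2-Q_2\gamma_1+Q_1\gamma_2,\\
 \D b_3&=-2P_1b_3,&\E b_3&=2(1+P_2Q_2)b_3,\\
 \D b_2&=-(1+2P_2Q_2)b_3,&\E b_2&=(2i-Q_1+2Q_2a_2)b_3,\\
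 \D b_1&=-2ib_3,&\E b_1&=-2iQ_1b_3 .
\end{align*}
Differentiating~\eqref{eq:PQ} and using~\eqref{eq:gamma}, we find
\begin{equation}\label{eq:flows}
\begin{aligned}
 \D Q_1&=1+2P_1Q_1+2P_2Q_2,&\quad\E Q_1&=-2i-Q_1-2P_1Q_2,\\
 \D Q_2&=2i+2P_1Q_2,&\E Q_2&=2iQ_1-2Q_2-2P_2Q_2^2,\\
 \D P_1&=S^2-P_1^2+u_2SQ_1+\tfrac12u_2^2Q_2,&\E P_1&=P_1-2iP_2-u_2SQ_2,\\
 \D P_2&=u_2S-2P_1P_2,&\E P_2&=2P_2+P_1^2-S^2-2Q_2\gamma_0 .
\end{aligned}
\end{equation}
By~\eqref{eq:ham}, the left column consists of the Hamilton equations
for $u_2(H_1+h_1)$, and the right column of those for
$u_1(H_1+h_1)+2u_2(H_2+h_2)$. Together they are equivalent
to~\eqref{eq:hameq}.
\end{proof}

\section{Asymptotics of the Hankel Determinant}\label{se:hankel}

Let $\mathrm{He}_n$ be the monic Hermite polynomials for the weight
$e^{-x^2/2}$. The functions
\[
 \psi_n(x):=(2\pi N)^{-1/4}(n!)^{-1/2}\,\mathrm{He}_n(x/\sqrt N)\,e^{-x^2/4N}
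\]
are orthonormal. Let $K_N$ be the projection onto the span of
$\psi_0,\dots,\psi_{N-1}$. Heine's formula~\cite[Chap.~2]{Sz}, applied
to~\eqref{eq:GN} in the variables $x_j=Ny_j$, gives
\begin{equation}\label{eq:heine}
 \frac{G_N(u)}{G_N(0,0)}=\det\left(\int w\psi_j\psi_l\,dx\right)_{j,l=0}^{N-1}
 =\det(I-K_N\phi).
\end{equation}
With $p:=\sqrt N\psi_N$ and $q:=\sqrt N\psi_{N-1}$, the
Christoffel--Darboux formula and the Hermite
recurrences~\cite[Sec.~5.5]{Sz} become
\begin{equation}\label{eq:herm}
 K_N(x,y)=\frac{p(x)q(y)-q(x)p(y)}{x-y},\qquad
 p'=q-\frac{xp}{2N},\qquad q'=-p+\frac{xq}{2N}.
\end{equation}
Write $k(x):=K_N(x,x)$, $W:=K_N-K$ and $\kappa(x,y):=\jb{x-y}^{-1}$. The
next proof uses the classical devices of Sonin and of Liouville and
Steklov~\cite[Chaps.~7, 8]{Sz}.

\begin{lemma}\label{le:point}
Uniformly in $N$, the function $k$ is bounded on $\R$, the functions $p$
and $q$ are bounded on $[-N,N]$, and
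\begin{equation}\label{eq:point}
 |W(x,y)|\le C\min\Bigl(\frac1N+\frac{x^2}{N^2},\,\kappa(x,y)\Bigr),
 \qquad|y|\le|x|\le N .
\end{equation}
\end{lemma}
\begin{proof}
From~\eqref{eq:herm},
\[
 k=p^2+q^2-\frac xNpq,\qquad k'=-\frac{pq}{N},\qquad
 \Bigl(k+\frac{p^2}{2N}\Bigr)'=-\frac{xp^2}{2N^2}.
\]
With $n=\lfloor N/2\rfloor$, Stirling's formula gives
$k(0)=\sqrt{N/2\pi}\,\binom{2n}{n}4^{-n}=1/\pi+O(N^{-1})$. The function
$k+p^2/2N$ is largest at the origin, so $k$ is bounded. Hence so is
$|K_N(x,y)|\le\sqrt{k(x)k(y)}$. On $[-N,N]$ we have $p^2+q^2\le2k$. This
bounds $p$ and $q$, and gives $|W|\le C\kappa$ on $[-N,N]^2$.

Now fix $|y|\le|x|\le N$ and set $\delta=1/N+x^2/N^2$. Integrating the
last displayed identity gives $k(y)=1/\pi+O(\delta)$. By~\eqref{eq:herm},
\[
 p''(s)+p(s)=\Bigl(\frac{s^2}{4N^2}-\frac1{2N}\Bigr)p(s),\qquad
 q''(s)+q(s)=\Bigl(\frac{s^2}{4N^2}+\frac1{2N}\Bigr)q(s).
\]
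So $g(s):=(s-y)K_N(s,y)$ satisfies $g(y)=0$, $g'(y)=k(y)$ and
$g''+g=O(\delta)$ for $|s|\le|x|$. Consequently
\[
 g(x)=k(y)\sin(x-y)+\int_y^x\sin(x-s)\,(g''+g)(s)\,ds
 =\frac{\sin(x-y)}\pi+O(\delta|x-y|),
\]
that is, $W(x,y)=O(\delta)$.
\end{proof}

\begin{lemma}\label{le:int}
We have
$\displaystyle\iint\frac{|W|\,(|W|+\kappa)}{\jb x\jb y}\,dx\,dy=O(N^{-1})$.
\end{lemma}
\begin{proof}
By symmetry we may restrict to $|y|\le|x|$. Splitting at $|y|=|x|/2$
shows that
\begin{equation}\label{eq:conv}
 \int_{|y|\le|x|}\frac{\kappa^a}{\jb x\jb y}\,dy\le\frac{C_a}{\jb x^2}
 \quad\text{for }a>1,
\end{equation}
and that the same bound holds for $a=1$ with an extra factor
$\log(2+|x|)$.

For $|x|\le N$ we use~\eqref{eq:point} and
$\min(x^2/N^2,\kappa)\le(|x|/N)^{3/2}\kappa^{1/4}$. The numerator is then
at most $C\kappa/N+C(|x|/N)^{3/2}\kappa^{5/4}$, so this region
contributes at most
\[
 C\int_{-N}^N\left(\frac{\log(2+|x|)}{N}+\frac{|x|^{3/2}}{N^{3/2}}\right)
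 \frac{dx}{\jb x^2}=O(N^{-1}).
\]

For $|x|>N$ the numerator is at most $C(\kappa^2+K_N^2)$, and $\kappa^2$
contributes $O(N^{-1})$ by~\eqref{eq:conv}. Where $|y|\ge N/2$, the term
$K_N^2$ contributes at most $2N^{-2}\iint K_N^2=2/N$. Where $|y|<N/2$, we
have $K_N^2/(\jb x\jb y)\le CN^{-3}\bigl(p(x)^2+q(x)^2\bigr)$. Since
$\int(p^2+q^2)=2N$, this too contributes $O(N^{-1})$.
\end{proof}

\begin{proposition}\label{pr:limit}
Locally uniformly in $\mathcal U$, we have
$G_N(u)/G_N(0,0)=\tau(u)\bigl(1+O(N^{-1})\bigr)$.
\end{proposition}
\begin{proof}
By~\eqref{eq:heine} the ratio equals $e^{-\int k\phi}\dett(I-K_N\phi)$.
Since $k$ is even, \eqref{eq:phi} and Lemma~\ref{le:point} give
\[
 \left|\int k\phi\,dx-\frac1\pi\pv\int\phi\,dx\right|
 \le C\int\min\Bigl(\frac1N+\frac{x^2}{N^2},1\Bigr)\frac{dx}{\jb x^2}=O(N^{-1}).
\]
To compare the determinants, factor $\phi=\mu\varrho$ with
$\varrho=\jb x^{-1/2}$, so that $|\mu|\le C\varrho$. Set $T=\varrho K\mu$
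and $\Delta=\varrho W\mu$. Both are Hilbert--Schmidt, by~\eqref{eq:conv}
and Lemma~\ref{le:int}. Reversing a product of two bounded operators
preserves the non-zero eigenvalues and their multiplicities. Hence
\[
 \dett(I-K\phi)=\dett(I-T),\qquad\dett(I-K_N\phi)=\dett(I-T-\Delta).
\]
From $R=K+K\phi R$ we get $T(I-T)^{-1}=\varrho R\mu$. Since
$|R|\le C\kappa$, Lemma~\ref{le:int} shows that both
$\tr(\varrho R\mu\Delta)$ and $\|\Delta\|_2^2$ are $O(N^{-1})$. Now
apply~\eqref{eq:expand}.
\end{proof}

The estimate holds in a complex neighbourhood of any compact subset of
$\R\times(0,\infty)$, so by Cauchy's inequalities it may be
differentiated. Replacing $u$ by $u_N$ changes $F$ and $\p_jF$ by
$O(N^{-1})$. This gives~\eqref{eq:add}. Together with
Lemma~\ref{le:pos} and Sec.~\ref{se:local}, it proves
Theorem~\ref{thm:1}.

\section{Initial Conditions}\label{se:init}

We now take $u=(0,r^2)$ with $r>0$. Then $\phi$ is real and even, so
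$f_1=f_{\rm e}+if_{\rm o}$ and $f_2=f_{\rm e}-if_{\rm o}$, where
\[
 f_{\rm e}:=\cos+R(\phi\cos),\qquad f_{\rm o}:=\sin+R(\phi\sin)
\]
are real, and respectively even and odd. Define
\begin{equation}\label{eq:ab}
 \alpha(r):=\frac r\pi\int\frac{w f_{\rm e}^2}{x^2}\,dx,\qquad
 \beta(r):=\frac r\pi\int\frac{w f_{\rm o}^2}{x^2}\,dx .
\end{equation}
Both are strictly positive, because $f_{\rm e}-\cos$ and
$f_{\rm o}-\sin$ lie in $L^2$ and so neither $f_{\rm e}$ nor $f_{\rm o}$
vanishes identically.

\begin{lemma}\label{le:init}
As $r\to0$ we have $\alpha\to\alpha_0:=\sqrt{2/\pi}$, $\beta\to0$ and
$F(0,r^2)\to0$.
\end{lemma}
\begin{proof}
Here $0\le\phi\le1$ and $\phi$ is an integrable function of $x/r$, so
$\|\phi\|_2^2\le\int\phi=O(r)$. Thus $\|K\phi\|_2\to0$, and
$\tau\to1$. Also $\|R\|$ stays bounded. Hence $f_{\rm e}-\cos$ and
$f_{\rm o}-\sin$ tend to zero in $L^2$, and therefore uniformly, since
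they lie in the range of $K$. The substitution $x=r/s$ gives
\[
 \alpha=\frac1\pi\int e^{-s^2/2}f_{\rm e}(r/s)^2\,ds,\qquad
 \beta=\frac1\pi\int e^{-s^2/2}f_{\rm o}(r/s)^2\,ds,
\]
and dominated convergence finishes the proof.
\end{proof}

\section{Reduction to PIII}\label{se:red}
\subsection{The System at $u_1=0$}

\begin{proposition}\label{pr:red}
At $u=(0,r^2)$ we have
\begin{equation}\label{eq:PQab}
 P_1=\frac{ir}2(\alpha+\beta),\qquad Q_1=\frac ir(\alpha-\beta).
\end{equation}
These functions solve~\eqref{eq:reduced}, and $\frac{d}{dr}F(0,r^2)=-H$.
Moreover
\begin{equation}\label{eq:sys}
 \alpha'=\frac{2\alpha^2\beta}{r}-1,\qquad
 \beta'=1-\frac{2\alpha\beta^2}{r},\qquad(\alpha\beta)'=\alpha-\beta .
\end{equation}
\end{proposition}
\begin{proof}
Insert $f_{1,2}=f_{\rm e}\pm if_{\rm o}$ into~\eqref{eq:U}
and~\eqref{eq:A23}, and discard the odd integrands. We find $a_3=0$,
$b_3\in\R$, $a_2=ir(\alpha+\beta)/2$ and $b_2=ir(\alpha-\beta)/2$.
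By~\eqref{eq:b3} and continuity, $b_3=-\eta r^2/2$ with a constant sign
$\eta$. This gives~\eqref{eq:PQab}, up to a factor $\eta$ in $Q_1$.

On the axis $u_1=0$ we have $\E=r\,d/dr$ and $S=r^2Q_1/2$. Since $P_2$
vanishes there, so does $\E P_2$, and~\eqref{eq:flows} gives
\begin{equation}\label{eq:Q2}
 P_2=0,\qquad Q_2=-\frac{r^4Q_1^2-4P_1^2}{2r^4}=-\frac{2\alpha\beta}{r^2}.
\end{equation}
The equation for $\E Q_2$ becomes $(r^2Q_2)'=2irQ_1$, that is,
$(\alpha\beta)'=\eta(\alpha-\beta)$. By Lemma~\ref{le:init} the positive
function $\alpha\beta$ tends to $0$ as $r\to0$, while its derivative
tends to $\eta\alpha_0$. Hence $\eta=1$.

The two remaining $\E$-equations are
\[
 rP_1'=P_1-\tfrac12r^4Q_1Q_2,\qquad rQ_1'=-2i-Q_1-2P_1Q_2 .
\]
With the first expression for $Q_2$ in~\eqref{eq:Q2} they
are~\eqref{eq:reduced}. With the second they become
\[
 (\alpha+\beta)'=\frac{2\alpha\beta}r(\alpha-\beta),\qquad
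 (\alpha-\beta)'=\frac{2\alpha\beta}r(\alpha+\beta)-2,
\]
which is~\eqref{eq:sys}. Finally, \eqref{eq:Q2} and~\eqref{eq:ham} give
$2u_2H_2=rH$, so that $\E F=-rH$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:2}}

Put $(v,y):=(1/\alpha,\beta)$ if $\epsilon=1$, and
$(v,y):=(1/\beta,\alpha)$ if $\epsilon=-1$. Then $v$ is positive and
analytic on $(0,\infty)$. In both cases~\eqref{eq:sys} gives
\[
 y=\frac r2(v^2-\epsilon v'),\qquad\text{while}\quad
 \alpha+\beta=\frac1v+y,\quad\alpha-\beta=\epsilon\Bigl(\frac1v-y\Bigr),\quad
 \alpha\beta=\frac yv .
\]
With these substitutions \eqref{eq:PQab} is~\eqref{eq:traj}, and
$(\alpha\beta)'=\alpha-\beta$ becomes
\[
 \Bigl(\frac{rv'}{v}\Bigr)'=\epsilon v-\frac2v+rv^2 .
\]
This is the PIII equation~\eqref{eq:PIII}.

To expand $v$ at the origin, let $m:=\alpha\beta/r$. By~\eqref{eq:sys}
and Lemma~\ref{le:init},
\[
 m=\frac1r\int_0^r(\alpha-\beta)\,ds,\qquad
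 \alpha=\alpha_0+\int_0^r(2m\alpha-1)\,ds,\qquad
 \beta=\int_0^r(1-2m\beta)\,ds .
\]
The first identity shows that $m$ is bounded near $0$, so
$\alpha=\alpha_0+O(r)$ and $\beta=O(r)$. Each further substitution into
the three identities gains one power of $r$. We obtain
$m=\alpha_0+(\alpha_0^2-1)r+O(r^2)$ and
\begin{align*}
 \alpha&=\alpha_0+(2\alpha_0^2-1)r+(3\alpha_0^3-2\alpha_0)r^2+O(r^3),\\
 \beta&=r-\alpha_0r^2+\tfrac23r^3+O(r^4).
\end{align*}
The reciprocals are
\[
 \frac1\alpha=\frac1{\alpha_0}+\frac{1-2\alpha_0^2}{\alpha_0^2}r
  +\frac{(1-\alpha_0^2)^2}{\alpha_0^3}r^2+O(r^3),\qquad
 \frac1\beta=\frac1r+\alpha_0+\Bigl(\alpha_0^2-\frac23\Bigr)r+O(r^2).
\]
Since $\alpha_0^2=2/\pi$, this is~\eqref{eq:init}.

It remains to prove~\eqref{eq:rel} and~\eqref{eq:F}. The function
$H=\alpha+\beta-rm^2$ is bounded near $0$, so Lemma~\ref{le:init} and
Proposition~\ref{pr:red} give $F(0,u_2)=-\int_0^{\sqrt{u_2}}H\,dr$. The
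reflection $x\mapsto-x$ commutes with $K$ and changes the sign of $u_1$
in $\phi$, so $F$ is even in $u_1$. As $\p_1F=-H_1$, formula~\eqref{eq:F}
is the Taylor series of $F$ in $u_1$.

Now $F$ is analytic in a complex neighbourhood of $\{0\}\times E_2$, and
$F(0,u_2)\le-\frac1\pi\int\phi<0$ by Lemma~\ref{le:pos}. By compactness
there is $u_*>0$ such that, on $[0,u_*]\times E_2$, the series converges
uniformly and $F$ is bounded away from zero. On this set~\eqref{eq:add}
implies~\eqref{eq:rel}. \qed

\begin{thebibliography}{99}
\bibitem{ABGS} T. Assiotis, B. Bedert, M. A. Gunes and A. Soor,
 \emph{On a distinguished family of random variables and Painlev\'e
 equations}, arXiv:2009.04760.
\bibitem{ACM} M. R. Atkin, T. Claeys and F. Mezzadri, \emph{Random matrix
 ensembles with singularities and a hierarchy of Painlev\'e III
 equations}, arXiv:1501.04475.
\bibitem{BS} M. V. Berry and P. Shukla, \emph{Tuck's incompressibility
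 function: statistics for zeta zeros and eigenvalues}, J. Phys. A
 \textbf{41} (2008), 385202.
\bibitem{BMM} L. Brightmore, F. Mezzadri and M. Y. Mo, \emph{A matrix
 model with a singular weight and Painlev\'e III}, Comm. Math. Phys.
 \textbf{333} (2015), 1317--1364; arXiv:1003.2964.
\bibitem{Bu1} A. I. Bufetov, \emph{Quasi-symmetries of determinantal
 point processes}, arXiv:1409.2068.
\bibitem{Bu2} A. I. Bufetov, \emph{Conditional measures of determinantal
 point processes}, arXiv:1605.01400.
\bibitem{CI} Y. Chen and A. Its, \emph{Painlev\'e III and a singular
 linear statistics in Hermitian random matrix ensembles, I}, J. Approx.
 Theory \textbf{162} (2010), 270--297.
\bibitem{CS} T. Claeys and G. L. F. Silva, \emph{Deformations of
 biorthogonal ensembles and universality}, arXiv:2411.15830.
\bibitem{CT} T. Claeys and S. Tarricone, \emph{On the integrable
 structure of deformed sine kernel determinants}, arXiv:2309.03803.
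\bibitem{IIKS} A. R. Its, A. G. Izergin, V. E. Korepin and N. A. Slavnov,
 \emph{Differential equations for quantum correlation functions}, Int. J.
 Mod. Phys. B \textbf{4} (1990), 1003--1037.
\bibitem{JMU} M. Jimbo, T. Miwa and K. Ueno, \emph{Monodromy preserving
 deformation of linear ordinary differential equations with rational
 coefficients. I}, Phys. D \textbf{2} (1981), 306--352.
\bibitem{MM} F. Mezzadri and M. Y. Mo, \emph{On an average over the
 Gaussian Unitary Ensemble}, Int. Math. Res. Not. (2009), 3486--3515.
\bibitem{MLC} C. Min, S. Lyu and Y. Chen, \emph{Painlev\'e III$'$ and the
 Hankel determinant generated by a singularly perturbed Gaussian weight},
 arXiv:1807.05961.
\bibitem{Si} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd
 ed., Amer. Math. Soc., 2005.
\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer.
 Math. Soc., 1975.
\bibitem{TW} C. A. Tracy and H. Widom, \emph{Fredholm determinants,
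 differential equations and matrix models}, Comm. Math. Phys.
 \textbf{163} (1994), 33--72.
\bibitem{XDZ} S.-X. Xu, D. Dai and Y.-Q. Zhao, \emph{Painlev\'e III
 asymptotics of Hankel determinants for a singularly perturbed Laguerre
 weight}, arXiv:1407.7334.
\end{thebibliography}
\end{document}
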